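\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\wn}{\widetilde\nabla}
\newcommand{\wD}{\widetilde{\slashed D}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Massless radiation in hyperboloidal initial data sets of finite energy}
\author{Claude}
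\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can the energy-momentum at null infinity be lightlike? For hyperboloidal spin initial data sets decaying faster than $r^{-n/2}$ it cannot, but gravitational waves decay only like $r^{-(n-1)/2}$. We answer the question for all hyperboloidal spin data whose Witten integral converges, with no rate of decay imposed. Under the dominant energy condition, vanishing mass forces the data to be a slice of a $pp$-wave. Nontrivial massless slices exist in every dimension, including $3+1$. They are smooth, complete, vacuum outside a compact set, and decay exactly at the radiative rate. Their rescaled curvature is necessarily discontinuous at infinity. Consequently, non-flat radiating data with smooth shear have timelike energy-momentum in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The dominant energy condition makes the energy-momentum $(E,P)$ of an isolated system future causal. Penrose \cite{Pen} asked whether it is timelike unless the system is flat, both at spatial and at null infinity. In $3+1$ dimensions and under classical fall-off conditions the answer is yes \cite{AH,BC}. In higher dimensions the ADM energy-momentum can be null \cite{HL}, and this happens only for slices of $pp$-waves. That was proved by Hirsch and Zhang \cite{HZ} for spin manifolds and by Hirsch and Huang \cite{HH} in general.

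At null infinity the question concerns initial data sets $(M^n,g,k)$ for which $g$ and $k$ both approach the hyperbolic metric $b$. The inequality $E\ge|P|$ was obtained with spinors in \cite{Wang,CH,CJL}, with the Jang equation in \cite{Sak,Lun}, and in all dimensions without a spin assumption in \cite{HKLZ}. The equality case with $k=g$ is treated in \cite{HJM}. For general $k$, Hirsch, Jang and Zhang \cite{HJZ} proved that a spin data set with $E=|P|$ and decay $O(r^{-q})$, $q>n/2$, lies in Minkowski space. Their result has been read as saying that $pp$-waves have no hyperboloidal counterpart in any dimension \cite[Remark 1.3]{HKLZ}.

The rate $q>n/2$, however, is faster than that of radiation, which falls off like $r^{-(n-1)/2}$. We drop it and keep only what Witten's argument \cite{Wit} needs: the Killing spinors of the hyperboloid, transplanted to $M$, should have square integrable derivative. We call such data \emph{of finite energy} (Definition \ref{def:finite}). Their energy-momentum is defined by Witten's integral, and it agrees with the usual one for the data of \cite{HJZ}.

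By a \emph{$pp$-wave} we mean a metric
\begin{equation}\label{eq:pp}
\bg_F=-2\,du\,dv+F(u,x)\,du^2+|dx|^2,\qquad u>0,\quad v\in\R,\quad x\in\R^{n-1}.
\end{equation}
Its Einstein tensor is $\varrho\,du^2$, where $\varrho=-\frac12\Delta_xF$. A \emph{slice} is a spacelike graph $v=\varphi(u,x)$ over all of $(0,\infty)\times\R^{n-1}$.

\begin{theorem}\label{thm:class}
Let $(M^n,g,k)$, $n\ge3$, be a hyperboloidal initial data set of finite energy satisfying the dominant energy condition. Assume that the universal cover of $M$ is spin, which is automatic for $n=3$. Then $E\ge|P|$. If $E=|P|$, then $(M,g,k)$ is isometric to a slice of a $pp$-wave with $\varrho\ge0$. If $E=0$, it embeds in Minkowski space.
\end{theorem}

In this class massless radiation does occur.

\begin{theorem}\label{thm:exist}
Let $n\ge3$, and let $\varrho$ be a sufficiently small positive multiple of a nonnegative, nonzero function in $C_c^\infty((0,\infty)\times\R^{n-1})$. Let $F(u,\cdot)$ be the Newtonian potential with $\Delta_xF=-2\varrho$. Then $\bg_F$ has a complete slice $(M,g,k)$ with the following properties.
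\begin{enumerate}
\item It satisfies the dominant energy condition and is vacuum outside a compact set.
\item The tensors $g-b$ and $k-b$ are $O(r^{-(n-1)/2})$, together with all derivatives.
\item It has finite energy, and $E=|P|=2\int\varrho\,du\,dx>0$.
\item If $n\ge4$, then $g-b$, $k-b$ and all their derivatives lie in $L^2(r\,dv_b)$, and the usual flux integrals converge to $(E,P)$.
\end{enumerate}
\end{theorem}

These data describe a pulse of light. For $n=3$ the spacetime is Bonnor's \cite{Bon}. In its impulsive limit, Aichelburg and Balasin \cite{AB} argued that it should be assigned a null Bondi momentum. Theorem \ref{thm:exist} realizes this within a class of smooth complete data for which the positive mass theorem holds. For $n\ge4$, part (4) shows that rigidity fails even under the integrability conditions used by Chru\'sciel and Herzlich \cite{CH} to define the mass.

The third theorem identifies what excludes such pulses. Let
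\[
\cR_{ijlm}=R_{ijlm}+k_{il}k_{jm}-k_{im}k_{jl}
\]
be the Gauss tensor, with the sign convention for which it vanishes on slices of Minkowski space.

\begin{theorem}\label{thm:sharp}
In Theorem \ref{thm:class}, suppose that $E=|P|$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $r^{(n-1)/2}|\cR|$ extends continuously to the sphere at infinity;
\item[(b)] $\int r^{(n-1)/2}|\cR|^2\,dv_g<\infty$.
\end{enumerate}
Then $(M,g,k)$ embeds in Minkowski space.
\end{theorem}

Condition (a) holds if $\cR=o(r^{-(n-1)/2})$. So the theorem of \cite{HJZ} is a special case (for smooth data), and the rate in Theorem \ref{thm:exist} is optimal. Condition (a) also holds for \emph{radiating} data, by which we mean
\begin{equation}\label{eq:rad}
\begin{aligned}
g-b&=r^{-\frac{n-1}2}\,r^2c+O_2(r^{-q}),\\
k-g&=-\tfrac{n-1}4\,r^{-\frac{n-1}2}\,r^2c+O(r^{-q}),\qquad q>\tfrac n2,
\end{aligned}
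\end{equation}
where $c$ is a smooth symmetric $2$-tensor on $S^{n-1}$. This expansion is modelled on a hyperboloid in a Bondi--Sachs metric with shear $c$. For such metrics in even spacetime dimension, Hollands and Thorne \cite{HT} proved positivity of the Bondi mass by Witten's method.

\begin{corollary}\label{cor:rad}
Let $(M^n,g,k)$, $n\ge3$, be a complete radiating initial data set with spin universal cover, $\mu\ge|J|$ and $\int r\mu<\infty$. Then $E>|P|$, unless $(M,g,k)$ embeds in Minkowski space.
\end{corollary}

Two limitations should be stated. We do not remove the spin assumption. Also, outside the classical classes $(E,P)$ is defined relative to a chart and a frame at infinity, and the theorems hold for every admissible choice. In particular, for $n=3$ Theorem \ref{thm:exist} concerns Witten's energy-momentum, and we make no claim about the linearized flux integrals.

The proof of Theorem \ref{thm:class} begins as in \cite{HZ,HJZ}. Vanishing mass produces parallel spinors, and there are enough of them to make the level sets of a function $u$ flat. Those papers continue with pointwise decay estimates, which are not available here. We use instead that the normal flow of the level sets is expanding outside a compact set. This needs only $k-g\to0$, and it determines the global structure.

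The hyperboloidal graph in a $pp$-wave considered in \cite[Section 4]{HJZ} decays only like $r^{-(n-3)/2}$. To prove Theorem \ref{thm:exist} we bend the slice by the time delay that light rays suffer in crossing the wave. This is a linearized and cut-off version of the classical passage from Brinkmann to Rosen coordinates, and it gains one power of $r$. The remaining error acts only on the small component of a Killing spinor, which is why $n=3$ is included.

Section \ref{S:prelim} contains the definitions. Theorems \ref{thm:class} and \ref{thm:sharp} are proved in Section \ref{S:rigid}, and Theorem \ref{thm:exist} in Section \ref{S:slices}. The inequality $E\ge|P|$ is proved in Appendix \ref{S:app}.

\section{Definitions and prerequisites}\label{S:prelim}

\subsection{Coordinates on hyperbolic space}
We write $\Hy^n=\{t=\sqrt{1+r^2}\}\subset\R^{n,1}$, where $r=|\bx|$, and denote by $o$ the point $r=0$. With $s=\operatorname{arsinh}r$ we have $b=ds^2+r^2g_{S^{n-1}}$. In half space coordinates $(y,z)\in\R^{n-1}\times(0,\infty)$,
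\begin{equation}\label{eq:half}
b=\frac{|dy|^2+dz^2}{z^2},\qquad t+\bx_n=\frac1z,\qquad t-\bx_n=\frac{|y|^2+z^2}{z}.
\end{equation}
A ring, as in $\mathring\nabla$, marks objects belonging to the data $(\Hy^n,b,b)$.

\subsection{Spacetime spinors}
All data are smooth. The constraint quantities are
\[
\mu=\tfrac12\big(R+(\tr k)^2-|k|^2\big),\qquad J=\Div\big(k-(\tr k)g\big),
\]
and the dominant energy condition is $\mu\ge|J|$. The Lorentzian bundle $\mathbb T=\R e_0\oplus TM$ has the metric connection
\[
\wn_Ze_0=k(Z),\qquad \wn_ZW=\nabla_ZW+k(Z,W)e_0 .
\]

Over a spin manifold, let $\Sp$ be the spacetime spinor bundle, as in \cite[Section 2.3]{HJZ}, and let $d$ be its rank. Tangent vectors act by skew-Hermitian maps with $e_i^2=-1$. The vector $e_0$ acts by a Hermitian involution that anticommutes with them. The connection and Dirac operator are
\[
\wn_i=\nabla_i+\tfrac12k_{ij}e_je_0,\qquad \wD=e_i\wn_i .
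\]
The operator $\wD$ is symmetric and satisfies the Lichnerowicz formula \cite[Lemma A.1]{HJZ}
\begin{equation}\label{eq:lich}
\wD^2=\wn^*\wn+\tfrac12(\mu+Je_0).
\end{equation}
A spinor $\psi$ determines the causal vector $Y_\psi=|\psi|^2e_0+\langle e_ie_0\psi,\psi\rangle e_i$, which is parallel if $\psi$ is.

The parallel spinors of $(\Hy^n,b,b)$ are called \emph{Killing spinors}. They form a space $\cK$ of dimension $d$, which we identify with the fibre at $o$. For $\sigma\in\cK$, the function $V=|\sigma|^2$ is a linear combination of $t,\bx_1,\dots,\bx_n$, and $Y_\sigma=Ve_0-\mathring\nabla V$. For a unit vector $\omega\in\R^n$, let $\cK_\omega\subset\cK$ be the $(-1)$-eigenspace of $\omega e_0$. It has dimension $d/2$, and its unit elements satisfy $|\sigma|^2=t+\omega\cdot\bx$.

\subsection{Initial data sets of finite energy}
Consider an end of $M$ identified with the complement of a ball in $\Hy^n$. An \emph{asymptotic frame} is a smooth isometry $\cA:\mathring{\mathbb T}\to\mathbb T$ of Lorentzian bundles over the end that tends to the identity at infinity. The end is simply connected, so $\cA$ lifts to spinors. For $\sigma\in\cK$ we again write $\sigma$ for $\cA\sigma$, multiplied by a cut-off function that is supported in the end and equals $1$ near infinity. Put $A=\wn-\cA\mathring{\wn}\cA^{-1}$. Then $\wn\sigma=A\sigma$ near infinity.

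\begin{definition}\label{def:finite}
Let $(M,g)$ be connected, complete and without boundary. The data $(M,g,k)$ are \emph{hyperboloidal of finite energy} if the complement of a compact set is a finite union of ends as above, each with an asymptotic frame such that
\begin{enumerate}
\item[(F1)] $|g-b|+|k-b|+|A|\to0$ at infinity;
\item[(F2)] $\wn\sigma\in L^2$ for every $\sigma\in\cK$;
\item[(F3)] $r(|\mu|+|J|)\in L^1$.
\end{enumerate}
\end{definition}

Fix one end. Witten's integral
\begin{equation}\label{eq:B}
B(\psi)=4\int\Big(|\wn\psi|^2-|\wD\psi|^2+\tfrac12\langle\psi,(\mu+Je_0)\psi\rangle\Big)dv_g
\end{equation}
converges for $\psi=\sigma\in\cK$. By \eqref{eq:lich}, $B(\sigma)$ is the limit of Witten's boundary integrals over large spheres, and it does not depend on the cut-off. Write $B(\sigma)=\langle Q\sigma,\sigma\rangle$ with $Q$ Hermitian on $\cK$.

\begin{definition}
The \emph{energy-momentum} of the end is $E=\frac1d\tr Q$, $P_i=-\frac1d\tr(Qe_ie_0)$.
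\end{definition}

The projection onto $\cK_\omega$ is $\frac12(1-\omega e_0)$. Hence
\begin{equation}\label{eq:avg}
E+P\cdot\omega=\text{the mean of $B$ over the unit sphere of $\cK_\omega$}.
\end{equation}

To compare with the usual definition, put $\gamma=g-b$ and $\eta=k-g$. The \emph{symmetric frame} fixes $e_0$ and acts on $T\Hy^n$ as the positive symmetric map with $g(\cA\cdot,\cA\cdot)=b$. The usual flux integral is
\begin{equation}\label{eq:flux}
\int_{S_r}\Big[V(\Div_b\gamma-d\tr_b\gamma)+\tr_b(\gamma+2\eta)\,dV-(\gamma+2\eta)(\mathring\nabla V,\cdot)\Big](\partial_s)\,dA_b .
\end{equation}

\begin{lemma}\label{lem:classes}
Assume \textup{(F3)} and use the symmetric frame.
\begin{enumerate}
\item Suppose that $\epsilon=|\gamma|+|\mathring\nabla\gamma|+|\eta|$ tends to zero and $\int r\epsilon^2<\infty$. Then the data have finite energy. For $V=t$ and $V=\bx_i$, the integrals \eqref{eq:flux} converge to $E$ and $P_i$ along any sequence of radii with $\int_{S_r}r\epsilon^2\to0$.
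\item Radiating data have finite energy and satisfy condition \textup{(a)} of Theorem \ref{thm:sharp}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|A|\le C\epsilon$ and $|\sigma|^2\le Cr$, which gives (F1) and (F2). The computation in the proof of \cite[Proposition A.2]{HJZ} is pointwise. It shows that four times the real part of Witten's boundary integrand is the integrand of \eqref{eq:flux} for $V=|\sigma|^2$, up to $O(r\epsilon^2)$. Now use \eqref{eq:avg}.

(2) We may take $q\le\frac{n+1}2$. Up to $O(r^{-q})$, the form $A$ is linear in the leading terms of \eqref{eq:rad}. These terms keep $\partial_s$ the unit normal of the spheres $S_r$ and do not contribute to $A(\partial_s)$. For $W$ tangent to $S_r$, with $e_a$ a frame and $\mathrm{II}$ the second fundamental form of $S_r$,
\[
\wn_W=\nabla^{S_r}_W+\tfrac12e_a\big(k(W,e_a)e_0-\mathrm{II}(W,e_a)\partial_s\big).
\]
The leading terms change $\nabla^{S_r}$ by $O(r^{-(n+1)/2})$. The endomorphisms $k$ and $\mathrm{II}$ are $1$ and $1+O(r^{-2})$ in the background, and to leading order both change by $-\frac{n-1}4r^{-(n-1)/2}c$. Therefore
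\[
|A\sigma|\le Cr^{-(n-1)/2}|(e_0-\partial_s)\sigma|+Cr^{-q}|\sigma| .
\]
In the background $|(e_0-\partial_s)\sigma|^2=2(V-\partial_sV)=O(r^{-1})$. Thus $|A\sigma|\le C(r^{-n/2}+r^{1/2-q})$, which is in $L^2$. Finally, angular derivatives of $c$ gain a factor $r^{-1}$. So $r^{(n-1)/2}\cR$ is a fixed linear algebraic expression in $c$, up to $o(1)$.
\end{proof}

\subsection{Slices of $pp$-waves}
On a slice $v=\varphi(u,x)$ of \eqref{eq:pp} we use $(u,x)$ as coordinates, and set $N=|\nabla u|$, $\nu=\nabla u/N$ and $e_a=\partial_{x^a}$. Then
\begin{equation}\label{eq:metric}
g=N^{-2}du^2+\sum_a(dx^a-\varphi_a\,du)^2,\qquad N^{-2}=F-2\varphi_u-|\nabla_x\varphi|^2 .
\end{equation}
The null field $\partial_v=N(e_0-\nu)$ is parallel for $\bg_F$, and the $e_a$ are parallel modulo $\partial_v$. This gives
\begin{equation}\label{eq:struct}
\nabla^2u=Nk,\qquad \nabla e_a=-k(\cdot,e_a)\,\nu,\qquad k(e_a,e_b)=N\varphi_{ab}.
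\end{equation}
The curvature tensor of $\bg_F$ is $-\frac12F_{ab}\,(dx^a\wedge du)\otimes(dx^b\wedge du)$, so
\begin{equation}\label{eq:curv}
\mu=N^2\varrho,\qquad J=\mu\nu,\qquad |\cR|=N^2|\nabla_x^2F|,\qquad dv_g=N^{-1}du\,dx .
\end{equation}
If $\nabla_x^2F=0$, then $\bg_F$ is flat and isometric to the half space $\{u>0\}$ of Minkowski space.

The spinor connection has a simple form whenever there is a parallel null vector.

\begin{lemma}\label{lem:conn}
Let $N(e_0-\nu)$ be a parallel section of $\mathbb T$, with $N>0$ and $|\nu|=1$. Let $\Sp_\pm$ be the $(\pm1)$-eigenspaces of $\nu e_0$. In an orthonormal frame $e_a$ of $\nu^\perp$ put
\[
\beta^a=N^{-1}k(\cdot,e_a),\qquad \nabla^\perp=d+\tfrac14\langle\nabla e_a,e_b\rangle e_ae_b .
\]
Then, for sections $p_\pm$ of $\Sp_\pm$,
\begin{equation}\label{eq:conn}
\wn\big(N^{-1/2}p_++N^{1/2}p_-\big)=N^{-1/2}\nabla^\perp p_++N^{1/2}\big(\nabla^\perp p_-+\beta^ae_ae_0p_+\big).
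\end{equation}
\end{lemma}

\begin{proof}
The hypothesis says that
\begin{equation}\label{eq:nu}
d\log N=k(\cdot,\nu),\qquad \nabla\nu=k(\cdot,e_a)e_a .
\end{equation}
Hence $\wn=\nabla^\perp+\frac12(d\log N)\,\nu e_0+\frac12k(\cdot,e_a)\,e_a(e_0-\nu)$. The operator $e_0-\nu=e_0(1+\nu e_0)$ vanishes on $\Sp_-$ and equals $2e_0$ on $\Sp_+$.
\end{proof}

\section{Rigidity}\label{S:rigid}

In this section the hypotheses of Theorem \ref{thm:class} hold and $E=|P|$. After a rotation of the chart, $E+P\cdot\omega=0$ for $\omega=(0,\dots,0,1)$. We put $V=t+\bx_n=1/z$.

\subsection{Parallel spinors}

\begin{lemma}\label{lem:par}
$M$ is simply connected and has one end. There is an injective linear map $\sigma\mapsto\psi_\sigma$ from $\cK_\omega$ to the parallel spinors on $M$, with $\psi_\sigma-\sigma\in H^1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:witten}, $B\ge0$ on $\cK$. So $B=0$ on $\cK_\omega$ by \eqref{eq:avg}. The same proposition then gives parallel spinors $\psi_\sigma\in\sigma+H^1$ on the universal cover $\widetilde M$, where $\sigma$ is supported in one lift of the chosen end. If $\sigma\ne0$, then $\sigma\notin L^2$, so $\psi_\sigma\ne0$.

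Suppose that $\widetilde M$ contains a second lift of an end. There $\psi_\sigma$ is parallel and in $H^1$, so it vanishes by Lemma \ref{lem:poincare}. It then vanishes everywhere, a contradiction. Hence $\widetilde M=M$, and $M$ has one end.
\end{proof}

\begin{lemma}\label{lem:null}
There is a parallel null vector $N(e_0-\nu)$, with $N>0$, which equals $Y_{\psi_\sigma}$ for every unit $\sigma\in\cK_\omega$. At infinity
\begin{equation}\label{eq:NV}
\sqrt N=(1+o(1))\sqrt V+o(1),
\end{equation}
and $\nu-\mathring\nabla V/V\to0$ on every set where $V$ is bounded away from zero. Moreover, $\nu^\perp$ has a global orthonormal frame with $\nabla e_a=-k(\cdot,e_a)\nu$.
\end{lemma}

\begin{proof}
Let $\zeta=\psi_\sigma-\sigma$. Near infinity $\wn\zeta=-A\sigma$, so $|\nabla\zeta|\le C|\zeta|+o(\sqrt V)$. Integration along geodesics in a unit ball gives
\[
|\zeta(p)|\le C\inf_{B_1(p)}|\zeta|+o\big(\sqrt{V(p)}\big).
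\]
The infimum tends to zero as $p\to\infty$, because $\zeta\in L^2$. Thus $|\zeta|=o(1)+o(\sqrt V)$.

It follows that all the parallel vectors $Y_{\psi_\sigma}$, for unit $\sigma$, approach the null vector $e_0-\mathring\nabla V$ along the horosphere $\{V=1\}$. Their inner products are constant, and hence zero. So they are null and proportional to each other, and comparing limits shows that they are equal. The estimate for $\zeta$ also gives \eqref{eq:NV} and the statement about $\nu$.

The identity $Y_{\psi_\sigma}=N(e_0-\nu)$ means that $\psi_\sigma$ takes values in $\Sp_-$. This bundle has rank $d/2$, so the $\psi_\sigma$ trivialize it. By \eqref{eq:conn}, $\nabla^\perp$ is flat on $\Sp_-$. The $e_a$ preserve $\Sp_-$, and products of two or four distinct $e_a$ are trace free on it. Hence a $2$-form on $\nu^\perp$ that acts trivially on $\Sp_-$ is zero. So the connection induced on $\nu^\perp$ is flat. Since $M$ is simply connected, it has a global parallel frame, and \eqref{eq:nu} gives the formula for $\nabla e_a$.
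\end{proof}

\subsection{Topology of $M$}
By \eqref{eq:nu} we have $\nabla(N\nu)=Nk$, which is symmetric. So $N\nu=\nabla u$ for a function $u$ on $M$, and $\nabla^2u=Nk$.

\begin{lemma}\label{lem:flow}
After adding a constant to $u$, every flow line of $\nu$ is mapped by $u$ diffeomorphically onto $(0,\infty)$. Moreover, $u/N\to1$ at infinity.
\end{lemma}

\begin{proof}
The flow $\Phi_\tau$ of $\nu$ is complete. Choose a compact set $K$ outside of which $|k-g|\le\frac1{10}$. Along a flow line $u$ increases at rate $N$. So the total time that any flow line spends in $K$ is at most $\operatorname{osc}_Ku/\min_KN$. Since $\nu(\log N)=k(\nu,\nu)$, there is a constant $C$ with
\begin{equation}\label{eq:exp}
N\circ\Phi_{-\tau}\le Ce^{-9\tau/10}N,\qquad N\circ\Phi_\tau\ge C^{-1}e^{9\tau/10}N\qquad(\tau\ge0).
\end{equation}
Thus $u\circ\Phi_\tau\to\infty$, and $u\circ\Phi_{-\tau}$ converges locally uniformly to a function $u_-$.

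Let $Z=d\Phi_\tau(Z_0)$, and let $Z^\perp$ be its component orthogonal to $\nu$. Outside $K$,
\[
\tfrac12\partial_\tau|Z|^2=\langle\nabla_Z\nu,Z\rangle=k(Z,Z^\perp)\ge-\tfrac1{10}|Z|^2 .
\]
Hence $|d\Phi_{-\tau}|\le Ce^{\tau/10}$ for $\tau\ge0$. With \eqref{eq:exp} this gives $|d(u\circ\Phi_{-\tau})|\le Ce^{-4\tau/5}N$. So $u_-$ is constant, and we normalize it to be zero. This proves the first claim.

We now have
\[
\frac{u(p)}{N(p)}=\int_0^\infty\frac{N(\Phi_{-\tau}p)}{N(p)}\,d\tau .
\]
For fixed $\tau$, the integrand tends to $e^{-\tau}$ as $p\to\infty$, because $k-g\to0$. By \eqref{eq:exp} and dominated convergence, the integral tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The inequality is Proposition \ref{prop:witten}. Let $E=|P|$. By Lemma \ref{lem:flow}, $M$ is diffeomorphic to $\R\times\Sigma_u$ for each level set $\Sigma_u$. So $\Sigma_u$ is connected and simply connected. It is complete, and the frame $e_a$ is parallel on it. Hence it is isometric to $\R^{n-1}$.

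On each $\Sigma_u$ take the Euclidean coordinates $x$ with $\partial_{x^a}=e_a$ whose origin lies on one fixed flow line of $\nu$. Then $(u,x):M\to(0,\infty)\times\R^{n-1}$ is a diffeomorphism. The $1$-form dual to $e_a$ is $\theta^a=dx^a+W^a\,du$ for some function $W^a$. Lemma \ref{lem:null} gives $d\theta^a=-\beta^a\wedge du$, that is,
\[
\partial_bW^a=-N^{-1}k(e_a,e_b).
\]
This is symmetric in $a$ and $b$, so $W=-\nabla_x\varphi$ for a smooth function $\varphi$.

Define $F=N^{-2}+2\varphi_u+|\nabla_x\varphi|^2$. By \eqref{eq:metric}, the graph of $\varphi$ in $\bg_F$ has induced metric $g$. By \eqref{eq:struct}, its second fundamental form is $\nabla^2u/N=k$. By \eqref{eq:curv}, $\varrho=\mu/N^2\ge0$.

If $E=0$, then $Q\ge0$ has trace zero, so $Q=0$. Then $\Sp$ is trivialized by parallel spinors, and $\mathbb T$ is flat. Thus $\cR=0$, and $\nabla_x^2F=0$ by \eqref{eq:curv}.
\end{proof}

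\begin{remark}
The form $Q$ depends only on the end. Suppose that a massless data set is changed on a compact set, keeping the dominant energy condition and a spin universal cover. The result is again a slice of a $pp$-wave, so $\mu=|J|$ everywhere. For massless slices of finite energy, this gives a negative answer to the question in \cite[Section 4]{HJZ} whether $\mu-|J|$ can be increased locally.
\end{remark}

\subsection{Asymptotic analysis}
The key relation is $r\simeq|x|^2$ on the wave fronts. It was observed in \cite{HJZ}, and it persists without a decay rate.

\begin{lemma}\label{lem:double}
As $|x|\to\infty$, uniformly for $u$ in compact subsets of $(0,\infty)$,
\[
N\to u,\qquad z\to1/u,\qquad r=(1+o(1))\frac{|x|^2}{2u}.
\]
\end{lemma}

\begin{proof}
The first two limits follow from Lemma \ref{lem:flow} and \eqref{eq:NV}. By \eqref{eq:half}, we then have $|y|\to\infty$ and $r=(1+o(1))u|y|^2/2$.

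By Lemma \ref{lem:null}, $\nu$ approaches the normal of the horospheres $\{z=\mathrm{const}\}$. So the gradient of $|y|$ along $\Sigma_u$ has length $(1+o(1))/u$. Integrating along straight rays in $\Sigma_u$ gives $u|y|\le(1+o(1))|x|$. Following this gradient downwards until it reaches a fixed compact set gives $|x|\le(1+o(1))u|y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have to show that $\nabla_x^2F=0$. Put
\[
m(u,\rho)=-\int_{|x|<\rho}\Delta_xF\,dx .
\]
This is nonnegative and nondecreasing in $\rho$. Let $m(u)$ be its limit as $\rho\to\infty$. The trace of $\nabla_x^2F$ over the tangent spaces of the sphere $\{|x|=\rho\}$ has integral $-(n-2)m(u,\rho)/\rho$. Therefore
\begin{equation}\label{eq:lower}
\int_{|x|=\rho}|\nabla_x^2F|\ge c_n\frac{m(u,\rho)}\rho .
\end{equation}
Here and below $c_n$ is a positive dimensional constant.

Assume (b). By \eqref{eq:curv} and Lemma \ref{lem:double}, $\int|x|^{n-1}|\nabla_x^2F|^2dx<\infty$ for almost every $u$. By \eqref{eq:lower} and the Cauchy--Schwarz inequality, $\int_1^\infty m(u,\rho)^2\rho^{-1}d\rho<\infty$, so $m(u)=0$. Then $\nabla_x^2F(u,\cdot)$ is harmonic and in $L^2$, so it vanishes. By continuity this holds for all $u$.

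Assume (a). Every $\Sigma_u$ converges at infinity to the base point of the horospheres $\{z=\mathrm{const}\}$. Let $L$ be the value of $r^{(n-1)/2}|\cR|$ at that point. By \eqref{eq:curv} and Lemma \ref{lem:double},
\begin{equation}\label{eq:Lu}
\lim_{|x|\to\infty}|x|^{n-1}|\nabla_x^2F|=2^{(n-1)/2}L\,u^{(n-5)/2}.
\end{equation}
We claim that this limit equals $c_nm(u)$.

Fix $u$. By \eqref{eq:lower} and \eqref{eq:Lu}, $m(u)$ is finite. By \eqref{eq:Lu}, $\nabla_xF$ has a limit at infinity. After subtracting a linear function, $|\nabla_xF|\le C|x|^{2-n}$. The functions $F_\lambda(x)=\lambda^{n-3}F(u,\lambda x)$ satisfy
\[
|\nabla F_\lambda|\le C|x|^{2-n},\qquad|\nabla^2F_\lambda|\le C|x|^{1-n},\qquad-\Delta F_\lambda\rightharpoonup m(u)\delta_0\quad(\lambda\to\infty).
\]
Let $\Gamma$ be the fundamental solution of $-\Delta$ on $\R^{n-1}$. Every subsequential limit of $\nabla F_\lambda$ differs from $m(u)\nabla\Gamma$ by a harmonic vector field that decays at infinity. So $\nabla F_\lambda\to m(u)\nabla\Gamma$ locally uniformly away from the origin. On annuli, $\Delta F_\lambda$ is bounded and tends to zero in $L^1$, hence in $L^2$. By the interior $W^{2,2}$ estimate, $\nabla^2F_\lambda\to m(u)\nabla^2\Gamma$ in $L^2$ on annuli. This proves the claim.

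Hence $m(u)=c_nL\,u^{(n-5)/2}$. For large $u$, Lemma \ref{lem:flow} and \eqref{eq:NV} give $N\ge u/2$ and $r\ge u/8$ on all of $\Sigma_u$. So (F3) and \eqref{eq:curv} imply $\int_1^\infty u^2m(u)\,du<\infty$, which forces $L=0$. Then $m(u)=0$ for all $u$. Thus $\nabla_x^2F(u,\cdot)$ is harmonic and tends to zero at infinity, so it vanishes.
\end{proof}

Corollary \ref{cor:rad} follows from Theorems \ref{thm:class} and \ref{thm:sharp} and Lemma \ref{lem:classes}(2).

\section{Hyperboloidal slices in $pp$-waves}\label{S:slices}

We now prove Theorem \ref{thm:exist}. Write $\varrho=\delta\varrho_0$ with $\varrho_0$ fixed and $\delta>0$ small. Constants do not depend on $\delta$.

\subsection{Construction of the slice}
In the coordinates $z=1/u$, $y=x/u$ and $w=v-|x|^2/(2u)$,
\[
\bg_F=z^{-2}\big(2\,dz\,dw+|dy|^2+G\,dz^2\big),\qquad G(z,y)=z^{-2}F(1/z,y/z).
\]
If $F=0$, the hypersurface $\{w=z/2\}$ is the unit hyperboloid, with the coordinates \eqref{eq:half}. The function $G$ is supported in a slab $0<z_0\le z\le z_1$, and
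\[
|\partial_z^j\partial_y^\alpha G|\le C\delta(1+|y|)^{3-n-|\alpha|}\qquad\text{for }|\alpha|\ge1 .
\]
For $n=3$, $G$ itself grows logarithmically.

Define the time delay and the deflection by
\[
f_0=-\frac12\int_0^zG\,dz',\qquad\xi_0=-\int_0^z\nabla_yf_0\,dz' .
\]
Both vanish for $z\le z_0$, and $f_0$ does not depend on $z$ for $z\ge z_1$. Let $\mathcal D^j$ stand for any product of $j$ of the operators $z\partial_z$ and $z\partial_{y^a}$. Where $|y|\ge z\ge z_0$, we have for all $j\ge0$
\begin{equation}\label{eq:outer}
|\mathcal D^j\nabla_yf_0|\le C\delta|y|^{2-n},\qquad|\mathcal D^j\xi_0|\le C\delta z|y|^{2-n},\qquad|\mathcal D^j\nabla_y\xi_0|\le C\delta z|y|^{1-n}.
\end{equation}

Let $\chi$ be a smooth function of $|y|/z$ that equals $0$ for $|y|\le z$ and $1$ for $|y|\ge2z$. Let $f_*(z)$ be the value of $f_0$ at $y=(z,0,\dots,0)$, and set
\[
f=f_*+\chi\,(f_0-f_*),\qquad\xi=\chi\,\xi_0 .
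\]
Subtracting $f_*$ removes the logarithm when $n=3$. Indeed, by \eqref{eq:outer}, $f_0-f_*=O(\delta z^{3-n})$ on $\{z\le|y|\le2z\}$. So where $z\ge z_0$ and $|y|\le2z$,
\begin{equation}\label{eq:inner}
|\mathcal D^{j+1}f|+|\mathcal D^j\xi|\le C\delta z^{3-n}\qquad(j\ge0).
\end{equation}

Let $\Psi(z,w,y)=(z,w+f,y+\xi)$, and let $M$ be the image of $\{w=z/2\}$ under $\Psi$. Since $|\nabla_y\xi|\le C\delta$, the map $y\mapsto y+\xi$ is a diffeomorphism of $\R^{n-1}$ for each $z$. So $M$ is an entire graph $v=\varphi(u,x)$. We use $(y,z)$, through $\Psi$, as a global chart $M\cong\Hy^n$.

\begin{lemma}\label{lem:decay}
Put $\varepsilon=\delta z(z+|y|)^{1-n}$ for $z\ge z_0$, and $\varepsilon=0$ for $z<z_0$. For small $\delta$, the hypersurface $M$ is spacelike and complete, and for every $j\ge0$
\[
|\mathring\nabla^j(g-b)|+|\mathring\nabla^j(k-b)|\le C_j\varepsilon .
\]
\end{lemma}

\begin{proof}
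We have $\Psi^*\bg_F=z^{-2}(2\,dz\,dw+|dy|^2+h)$, where
\[
h=2\,dz\,df+2\,dy\cdot d\xi+|d\xi|^2+G(z,y+\xi)\,dz^2 .
\]
The coefficients of $h$ do not depend on $w$ and vanish for $z\le z_0$. We claim that they are $O(\varepsilon)$, together with all their $\mathcal D$-derivatives.

Where $|y|\le2z$, the first three terms are $O(\delta z^{2-n})$ by \eqref{eq:inner}. The last term is $O(\delta)$ and is supported in a compact part of this region.

Where $|y|\ge2z$, we have $\partial_zf=-G/2$ and $\partial_z\xi=-\nabla_yf$. Therefore
\[
h=2\,\partial_b\xi^a\,dy^ady^b+|d\xi|^2+\big(G(z,y+\xi)-G(z,y)\big)dz^2 .
\]
By \eqref{eq:outer}, the first term is $O(\varepsilon)$ and the others are $O(\varepsilon^2+\delta^2|y|^{4-2n})$. Since $n\ge3$, this is again $O(\varepsilon)$. Derivatives are estimated in the same way, which proves the claim.

Translations in $y$ and dilations of $(z,w,y)$ preserve both $z^{-2}(2\,dz\,dw+|dy|^2)$ and $\{w=z/2\}$. They move any point of this hypersurface to $z=1$, $y=0$. There the claim says that the ambient metric is within $C_j\varepsilon$ of the flat one in $C^j$. As $\varepsilon\le C\delta$, the lemma follows.
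\end{proof}

For $z\ge z_0$, \eqref{eq:half} shows that $t$ is comparable to $(z+|y|)^2/z$. Hence
\[
\varepsilon\le C\delta\,z^{(3-n)/2}\,t^{-(n-1)/2}\le C\delta\,t^{-(n-1)/2}.
\]
This is part (2) of Theorem \ref{thm:exist}. Part (1) follows from \eqref{eq:curv}, and it implies (F3).

\subsection{The energy-momentum}
The data $(\Hy^n,b,b)$ satisfy the hypothesis of Lemma \ref{lem:conn}, with
\[
\mathring N=1/z,\qquad\mathring\nu=-z\partial_z,\qquad\mathring e_a=z\partial_{y^a},\qquad\mathring\beta^a=dy^a .
\]
On $M$ we use the quantities $N,\nu,e_a$ of \eqref{eq:struct}. In both cases $\nabla^\perp=d$. Since $u=1/z$ and $x=(y+\xi)/z$ on $M$, Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:alpha}
\begin{gathered}
|zN-1|+|\nu-\mathring\nu|+|e_a-\mathring e_a|\le C\varepsilon,\\
\alpha^a:=\beta^a-dy^a=O(z\varepsilon).
\end{gathered}
\end{equation}
The first estimate also holds for derivatives.

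Define the asymptotic frame $\cA$ by
\[
\mathring N(e_0-\mathring\nu)\mapsto N(e_0-\nu),\qquad\mathring N^{-1}(e_0+\mathring\nu)\mapsto N^{-1}(e_0+\nu),\qquad\mathring e_a\mapsto e_a .
\]
Its lift preserves the components $p_\pm$ in \eqref{eq:conn}. By \eqref{eq:conn} and \eqref{eq:alpha}, $A=O(\varepsilon)$, so (F1) holds. By \eqref{eq:conn} again, the transplanted Killing spinors are
\begin{equation}\label{eq:sigma}
\sigma=N^{-1/2}p_++N^{1/2}(p_--y^ae_ae_0p_+),\qquad\text{with}\qquad\wn\sigma=N^{1/2}\alpha^ae_ae_0p_+ ,
\end{equation}
where now $p_\pm$ are constant. No cut-off is needed. Although $|\sigma|^2$ can be as large as $r$, only the small component of $\sigma$ enters $\wn\sigma$, and
\[
\int|\wn\sigma|^2\le C\int z\varepsilon^2\,dv_b\le C\int_{z_0}^\infty\!\!\int_{\R^{n-1}}z^{3-n}(z+|y|)^{2-2n}\,dy\,dz\le C\int_{z_0}^\infty z^{4-2n}dz .
\]
This is finite for all $n\ge3$, so (F2) holds.

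Let $\omega=(0,\dots,0,1)$. By \eqref{eq:half}, $\cK_\omega$ consists of the spinors \eqref{eq:sigma} with $p_+=0$. They are parallel, so $B$ vanishes on them by \eqref{eq:lich}. Thus $E+P_n=0$.

The unit elements of $\cK_{-\omega}$ are those with $p_-=0$ and $|p_+|=1$. For them, \eqref{eq:curv} gives
\[
\langle\sigma,(\mu+Je_0)\sigma\rangle=2\mu/N=2N\varrho .
\]
Put $\tau=e_0p_+\in\Sp_-$ and $S_{ab}=\alpha^a(e_b)$. Then
\[
|\wn\sigma|^2=N\big(|\alpha(\nu)|^2+|S|^2\big),\qquad\wD\sigma=N^{1/2}\big(\alpha^a(\nu)\,\nu e_a\tau+S_{ab}\,e_be_a\tau\big).
\]
The two terms of $\wD\sigma$ lie in $\Sp_+$ and $\Sp_-$, so they are orthogonal. The mean of $|S_{ab}e_be_a\tau|^2$ over unit $\tau\in\Sp_-$ is
\[
(\tr S)^2+\sum_{a<b}(S_{ab}-S_{ba})^2=(\tr S)^2+|S|^2-\tr(S^2).
\]
Using \eqref{eq:avg} and $dv_g=N^{-1}du\,dx$, we obtain
\begin{equation}\label{eq:energy}
E-P_n=4\int\big(\tr(S^2)-(\tr S)^2\big)\,du\,dx+4\int\varrho\,du\,dx .
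\end{equation}

By \eqref{eq:struct}, $S_{ab}=\partial_{x^b}W^a$ on each wave front, where $W^a=\varphi_a-y^a$. By \eqref{eq:alpha}, $S=O(|x|^{1-n})$ there. After subtracting a constant from $W$, we therefore have $W=O(|x|^{2-n})$. Since
\[
\tr(S^2)-(\tr S)^2=\partial_a\big(W^b\partial_bW^a-W^a\partial_bW^b\big),
\]
the first integrand in \eqref{eq:energy} integrates to zero on every wave front. Hence $E=-P_n=2\int\varrho\,du\,dx$. The other components of $P$ vanish because $E\ge|P|$. This proves part (3).

Finally let $n\ge4$. Then
\[
\int r\varepsilon^2\,dv_b\le C\int_{z_0}^\infty\!\!\int_{\R^{n-1}}z^{1-n}(z+|y|)^{4-2n}\,dy\,dz<\infty ,
\]
so Lemma \ref{lem:classes}(1) applies. The function $z(z+|y|)^{1-n}$ varies by a bounded factor on unit balls of $\Hy^n$. So the same bound, with a smaller $z_0$, shows that $\int_{S_r}r\varepsilon^2\to0$ as $r\to\infty$. The symmetric frame differs from $\cA$ by $O(\varepsilon)$ in $C^1$. The two transplants of a Killing spinor therefore differ by an element of $H^1$, and by Proposition \ref{prop:witten} they have the same value of $B$. Thus the flux integrals \eqref{eq:flux} converge to $(E,P)$. This proves part (4) and completes the proof of Theorem \ref{thm:exist}. \qed

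\appendix

\section{Proof of the inequality for data of finite energy}\label{S:app}

This is Witten's argument, organized around a Poincar\'e inequality as in Bartnik and Chru\'sciel \cite{BaC}. We include it because we use it on the universal cover $\widetilde M$, which may have infinitely many ends. Each end of $M$ lifts to disjoint isometric copies in $\widetilde M$. We regard $\sigma\in\cK$ as supported in one copy of the chosen end, which does not change $B(\sigma)$. Since $k$ is bounded and $\widetilde M$ is complete, $H^1$ is the closure of $C_c^\infty$ in the norm $\|\zeta\|_{L^2}+\|\wn\zeta\|_{L^2}$.

\begin{lemma}\label{lem:poincare}
There are $r_0$ and $C$ such that
\[
\|\zeta\|_{L^2(U)}\le C\|\wn\zeta\|_{L^2(U)}\qquad\text{for all }\zeta\in H^1(U),
\]
where $U$ is either the region $\{r\ge r_0\}$ in a copy of an end, or all of $\widetilde M$.
\end{lemma}

\begin{proof}
First let $U=\{r\ge r_0\}$ and $f=|\zeta|$. We have $\Div_b\partial_s\ge n-1\ge2$. Integrate $\Div_b(f^2\partial_s)$ over $U$. The inner boundary term has a favourable sign, and we get $\|f\|_{L^2}\le\|df\|_{L^2}$ with respect to $b$. For large $r_0$, (F1) then gives $0.9\|f\|_{L^2}\le\|df\|_{L^2}$ with respect to $g$. On the other hand, the formula for $\wn$ and (F1) give $|df|\le|\wn\zeta|+0.6f$. The first case follows.

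Cover the remaining compact part of $M$ by finitely many smoothly embedded balls $\Omega_j$, each containing a small ball $\Omega_j'$ that lies in some $\{r\ge r_0\}$. By Rellich's theorem,
\[
\|\zeta\|_{L^2(\Omega_j)}\le C\big(\|\wn\zeta\|_{L^2(\Omega_j)}+\|\zeta\|_{L^2(\Omega_j')}\big),
\]
because a parallel spinor that vanishes on $\Omega_j'$ vanishes on $\Omega_j$. The lifts of $\Omega_j$ are disjoint and isometric to it. Summing the squares of these inequalities over all lifts, and using the first case, completes the proof.
\end{proof}

\begin{proposition}\label{prop:witten}
Under the hypotheses of Theorem \ref{thm:class}, $B(\sigma+\zeta)=B(\sigma)$ for all $\sigma\in\cK$ and $\zeta\in H^1$. There is a unique $\psi\in\sigma+H^1$ on $\widetilde M$ with $\wD\psi=0$. It depends linearly on $\sigma$, and
\[
B(\sigma)=4\int_{\widetilde M}\Big(|\wn\psi|^2+\tfrac12\langle\psi,(\mu+Je_0)\psi\rangle\Big)\ge0 .
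\]
In particular, $E\ge|P|$.
\end{proposition}

\begin{proof}
The endomorphism $\mu+Je_0$ is nonnegative. For $\zeta\in C_c^\infty$, \eqref{eq:lich} gives
\begin{equation}\label{eq:coerc}
\|\wD\zeta\|_{L^2}^2=\|\wn\zeta\|_{L^2}^2+\tfrac12\int\langle\zeta,(\mu+Je_0)\zeta\rangle ,
\end{equation}
and also $B(\sigma+\zeta)=B(\sigma)$. By \eqref{eq:coerc}, the matter term is a bounded nonnegative quadratic form on $H^1$. It is finite on $\sigma$ by (F3). So $B$ is continuous on $\sigma+H^1$, and hence constant there.

By \eqref{eq:coerc} and Lemma \ref{lem:poincare}, $\|\wD\zeta\|_{L^2}\ge c\|\zeta\|_{H^1}$ for some $c>0$. Since $\widetilde M$ is complete, $\wD$ is essentially self-adjoint. Therefore $\wD:H^1\to L^2$ is an isomorphism. By (F2), $\wD\sigma\in L^2$, so we can solve $\wD\zeta=-\wD\sigma$. The spinor $\psi=\sigma+\zeta$ is smooth by elliptic regularity, and $B(\sigma)=B(\psi)$ is the stated integral. By \eqref{eq:avg}, $E+P\cdot\omega\ge0$ for every unit vector $\omega$.
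\end{proof}

\end{document}
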